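\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\makeatletter
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\Serre}{\mathsf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
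\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\p}{\partial}
\newcommand{\bull}{\bullet}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Mixed Hodge numbers of configuration spaces and of $\CM_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X$ be a quasi-projective complex variety, and let $\FF(X,n)$ be the
space of $n$ distinct labelled points of $X$. By resolving mixed Hodge
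modules along the diagonals of $X^n$, Getzler \cite{G} proved the formula
\begin{equation} \label{Getzler}
\sum_{n=0}^\infty \Serre^{\SS_n}(\FF(X,n)) =
\Exp\bigl(\Log(1+p_1)\,\Serre(X)\bigr) .
\end{equation}
Here $\Serre$ is the Serre characteristic, the alternating sum of the
groups $H^i_c$ in the Grothendieck group of mixed Hodge structures. His
proof works in families, and the universal elliptic curve yields the
$\SS_n$-equivariant Serre characteristic of $\CM_{1,n}$. In this paper, we
replace the alternating sum by the individual cohomology groups.

Our main result concerns the projection $\pi:\CM_{1,n}\to\CM_{1,1}$. Let
$\HH_m$ be the $m$th symmetric power of the Hodge local system, let
$\LL=\Q(-1)$, and let $V_\mu$ be the irreducible $\SS_n$-module labelled by
$\mu$. The local system $\gr^WR^i\pi_!\Q$ is a sum of terms
$V_\mu\otimes\HH_m\LL^j$. Getzler's formula gives the alternating sum over
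$i$ of their multiplicities. To separate the degrees, we introduce the
series
\begin{equation} \label{Psi}
\Psi = \frac{1-xy/w^2}{1-y/x} \, \Exp\biggl(
\frac{(1+x)(x-w)(w-y)}{x^2w} \Log\Bigl(1+\frac{p_1}{1+x}\Bigr)
- \frac{p_1}{x} \biggr) .
\end{equation}
The coefficient of each Schur function $s_\lambda$ is expanded in
$\Z[w^{\pm1}](\!(x)\!)[\![y]\!]$. Let $\Psi_+$ be the sum of the
coefficients of $w^r$ with $r\ge0$, and $\Psi_-$ the sum of those with
$r<0$.

\begin{theorem*}
Let $\mu=(\mu_1,\lambda)$ be a partition of $n$, and let $m\ge n-\mu_1$.
The multiplicity of $V_\mu\otimes\HH_m\LL^j$ in $\gr^WR^i\pi_!\Q$ is
$(-1)^i$ times the coefficient of $s_\lambda\,x^{\mu_1-2m-2j-1}y^j$ in
$\Psi_+$ if $i=n+j-1$, and in $\Psi_-$ if $i=n+j-2$. It is zero for all
other $i$.
\end{theorem*}

Since there are no cusp forms of level $1$ and weight below $12$, this
determines the whole non-Tate part of every group $H^i_c(\CM_{1,n})$ on the
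representations with $\mu_1\ge n-10$, for all $n$. It also shows that the
Serre characteristic loses information. For example, if $\SSS_{12}$ is the
Hodge structure of the discriminant cusp form, then
$V_{(23,2)}\otimes\SSS_{12}\LL$ occurs once in $H^{25}_c(\CM_{1,25})$ and
once in $H^{26}_c(\CM_{1,25})$.

For a general variety, consider the multiplicity spaces of the
representations $V_{(n,\lambda)}$, with $\lambda$ fixed. By
\eqref{Getzler}, the generating function in $n$ of their Hodge--Deligne
polynomials is rational. We prove that the generating function of their
mixed Hodge numbers, with the cohomological degree recorded, is still
rational for every smooth curve and every connected non-complete curve
(Theorem \ref{curves}). The same holds for $\CM_{1,n}$, with no restriction
on $m$ (Corollary \ref{rational}). One would like this for all $X$, but it
fails already in dimension $2$: we construct a reducible projective
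surface, and a smooth projective variety of dimension $7$, for which the
series is irrational even when $\lambda=\emptyset$ (Theorem
\ref{irrational}).

Getzler's resolution has been extended to arbitrary stratifications by
Petersen \cite{P1}, and to motives by Dupont and Juteau \cite{DJ}. For
recent calculations of Serre characteristics in higher genus, see
\cite{BCPS}. The reduction of the individual cohomology groups to a finite
complex, which is our starting point, is found in Totaro \cite{Totaro},
Getzler \cite{G2}, Knudsen \cite{Knudsen} and Petersen \cite{P2}; for
moduli of curves, see Gorinov \cite{Gorinov} and Petersen--Tommasi
\cite{PT}.

Much less is known about the homology of this complex. For smooth curves
and $\lambda=\emptyset$, the Betti numbers are due to Drummond-Cole and
Knudsen \cite{DK}. The mixed Hodge numbers of the punctured case are given
by rational series of Cheong--Huang \cite{CH} and Huang--Ramos \cite{HR}.
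The latter authors expect an equivariant rationality theorem, and Theorem
\ref{curves} is one such. For ordered configurations on an elliptic curve,
Pagaria \cite{Pagaria} has calculated the cases $n\le7$ and the Betti
numbers in degrees at most $5$.

We work with constant coefficients throughout. We do not obtain a closed
formula for $\CM_{1,n}$ outside the ranges of Theorem \ref{main}. We also
leave open the question of rationality for complete singular curves, and
for smooth varieties of dimension $2$ to $6$.

\subsection*{Outline of the paper}
Section 1 describes the Lie algebra complex which we use. Section 2 proves
rationality for curves, and Section 3 gives the counterexamples. In Section
4, we localize the complex of an elliptic curve and calculate its
cohomology, by means of an action of $\SL(2)$ which is unrelated to the
monodromy. Section 5 applies this to $\CM_{1,n}$. The proof of the main
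result uses only Sections 1, 4 and 5.

\section{Configuration spaces and Lie algebra cohomology}

\subsection{Characters}
Vector spaces are complex and $\Z/2$-graded, and obey the sign rule. A
vector of degree $i$, Hodge type $(p,q)$ and auxiliary degree $n$ is said
to have \emph{multidegree} $u^i\alpha^p\beta^qt^n$. Its parity is that of
$i$ unless we say otherwise. Duals are graded duals, and a dual vector is
given the same multidegree as the original one.

The character $\ch(V)$ is the sum of the multidegrees of a basis, the odd
vectors being counted with a minus sign. If $V$ depends polynomially on an
auxiliary vector space $W$, the Schur functor of $W$ labelled by $\lambda$
(or its dual) contributes $s_\lambda$, and we call $|\lambda|$ its
\emph{arity}. We have
$$
\ch(\Sym V) = \Exp(\ch V) , \qquad
\Exp(f) = \exp\Bigl( \sum_{r\ge1} \psi_r(f)/r \Bigr) ,
$$
where $\psi_r$ replaces the power sum $p_k$ by $p_{kr}$ and raises the
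other variables to the $r$th power. The inverse of $\Exp$ is $\Log$. A
series is \emph{rational} if its product with some non-zero polynomial is a
polynomial.

For a partition $\lambda$ of $k$, let
$$
P_\lambda(X) = \sum_{n=0}^\infty t^n \ch \Hom_{\SS_k}\bigl( V_\lambda ,
H^\bull_c(\FF(X,n+k))^{\SS_n} \bigr) .
$$
Thus $\sum_\lambda s_\lambda P_\lambda(X)$ is the character of
$$
\CH(X) = \bigoplus_n H^\bull_c(\FF(X,n)) \otimes_{\SS_n}
(\C\oplus W)^{\otimes n} ,
$$
where the line $\C$ has multidegree $t$. The Jacobi--Trudi identity,
expanded along its first row, reads
$s_{(n,\lambda)}=\sum_r(-1)^rh_{n+r}s_{\lambda/1^r}$. Hence, for
$n\ge\lambda_1$, the character of the multiplicity space of
$V_{(n,\lambda)}$ is the coefficient of $t^ns_\lambda$ in
\begin{equation} \label{JT}
\Exp(-p_1/t) \sum_\nu s_\nu P_\nu(X) .
\end{equation}
Only partitions with $|\nu|\le|\lambda|$ contribute. In particular, if all
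the $P_\nu(X)$ are rational, so are the generating functions of these
multiplicity spaces. At $u=1$, rationality follows from \eqref{Getzler} and
the identity
\begin{equation} \label{split}
\Log(1+t+p_1) = t-t^2+\Log\bigl(1+p_1/(1+t)\bigr) .
\end{equation}

\subsection{The Chevalley--Eilenberg complex}
Let $L$ be the free graded Lie algebra on $\C v\oplus W$, placed in degree
$1$; the generator $v$ has multidegree $ut$. For an odd element $l$, write
$l^2=\frac12[l,l]$.

If $A$ is a finite-dimensional graded commutative algebra, not necessarily
unital, let $\CK(A)$ be the Chevalley--Eilenberg cochain algebra of
$A\otimes L$. It is freely generated by the dual of $(A\otimes L)[1]$, and
its differential $d$ has multidegree $u^{-1}$. Let $P_\lambda(A)$ be the
coefficient of $s_\lambda$ in the character of its cohomology.

The first part of the following theorem is the spectral sequence of
Getzler's resolution \cite{G,G2}. The second is due to Petersen
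\cite[\S8]{P2}.

\begin{theorem} \label{known}
Let $A=H^\bull_c(X)$.
\begin{enumerate}
\item There is a spectral sequence of mixed Hodge structures converging to
$\CH(X)$, whose first page is the Chevalley--Eilenberg chain complex of
$A\otimes L$. It exists in families.
\item If $\CA$ is a commutative dg model for the compactly supported
cochains of $X$, the Lie algebra homology of $\CA\otimes L$ is naturally
isomorphic to $\CH(X)$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{degenerate}
If $\CA$ is formal, or if $\lambda=\emptyset$, then
$P_\lambda(X)=P_\lambda(A)$.
\end{corollary}
\begin{proof}
If $\CA\otimes L$ is formal, (2) shows that the spectral sequence in (1)
degenerates at its second page, by comparison of dimensions. This covers
the first case. For the second, take $W=0$ and argue as in \cite{Knudsen}.
Chain maps $A\to\CA\to A$ inducing the identity on cohomology give
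quasi-isomorphisms of dg Lie algebras
$\CA v\oplus\CA v^2\leftarrow Av\oplus\CA v^2\rightarrow Av\oplus Av^2$.
\end{proof}

Let $L_0=\C v\oplus\C v^2$, let $L'$ be the ideal of $L$ generated by $W$,
and let $\p=[v,-]$.

\begin{lemma} \label{Lazard}
We have $L=L_0\ltimes L'$, and $L'$ is the free Lie algebra on
$\bigoplus_{j\ge0}\p^jW$. The operator $\p$ is injective on $L'$, and
$$
\ch(L') = - \Log\bigl(1+up_1/(1+ut)\bigr) .
$$
\end{lemma}
\begin{proof}
The first statement is Lazard elimination, since $U(L_0)=\C[v]$. In arity
$k$, the tensor algebra $U(L')$ is free over $\C[D_1,\dots,D_k]$, where
$D_i$ is $\p^2$ acting on the $i$th factor. The derivation $\p^2$ acts as
$D_1+\dots+D_k$, so is injective for $k>0$. The character follows from the
Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{lemma} \label{cancel}
Let $K=K'\otimes\Lambda(\theta)$ be a commutative dg algebra, with $\theta$
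odd, and suppose that $d\theta$ is a non-zero-divisor of $K'$. Then $K\to
K/(\theta,d\theta)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Since $d(\theta f)\equiv(d\theta)f$ modulo $\theta$, the differential maps
$\theta K'$ isomorphically onto a complement of $\theta K'$ in the ideal
$(\theta,d\theta)$.
\end{proof}

For example, suppose that $A$ is unital and $A^0=\C$. If $x_0$ and $y_0$
are the generators dual to $1\otimes v$ and $1\otimes v^2$, then $dy_0=\pm
x_0^2$. We may therefore replace $\CK(A)$ by $\CK(A)/(y_0,x_0^2)$.

\section{Configuration spaces of curves}

\begin{theorem} \label{curves}
Let $X$ be a curve each of whose connected components is either smooth or
non-complete. Then $P_\lambda(X)$ is rational for every partition
$\lambda$. If $X$ is smooth, complete and connected, of genus $g$, a
denominator is
$$
(1-u^2\alpha\beta t)\,(1-u^2\alpha t^2)^g\,(1-u^2\beta t^2)^g
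\prod_{j=1}^{|\lambda|}\bigl(1-(ut)^{2j}\bigr) .
$$
\end{theorem}
\begin{proof}
Each component of $X$, after one-point compactification if it is not
complete, is homotopy equivalent to a wedge of circles and closed oriented
surfaces. These spaces are formal, so Corollary \ref{degenerate} applies.

The algebra $H^\bull_c(X)$, with its Hodge bigrading, is a direct product
of algebras of the following kinds: a line in degree $1$ with zero product;
the cohomology of a connected smooth complete curve; and the reduced
cohomology of such a curve. Since $\CK(A_1\times
A_2)=\CK(A_1)\otimes\CK(A_2)$, we may treat these separately. In the first
case $d=0$, and rationality follows from \eqref{split}.

In the other two cases, let $G$ be the group of symplectic similitudes of
$A^1$, with maximal unipotent subgroup $U$. It acts on $A$, and contains
the torus defining the Hodge bigrading. (If $g=0$, let $G=\C^\times$ scale
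$A^2$, and omit the element $f$ below.)

Let $k=|\lambda|$, and let $W$ have basis $w_1,\dots,w_k$. Consider the
part of the chain complex of $A\otimes L$ which is multilinear in the
$w_i$. The substitution $w_i\mapsto\p^2w_i$ is an endomorphism of $L$, so
defines an operator $D_i$ on this complex commuting with the differential
and with $G$. By Lemma \ref{Lazard}, the multilinear part of
$\Sym((A\otimes L')[1])$ is free of finite rank over $\C[D_1,\dots,D_k]$.
Its $V_\lambda$-multiplicity space is therefore free of finite rank over
$$
R=\C[D_1,\dots,D_k]^{\SS_k} .
$$
Thus the $V_\lambda$-part of the chain complex is the graded $R$-dual of a
dg module $\CK_0\otimes F\otimes R$. Here $\CK_0$ is the cochain algebra of
$A\otimes L_0$, and $F$ is a finite-dimensional graded $G$-module. In the
unital case, we replace $\CK_0$ by $\CK_0/(y_0,x_0^2)$.

The algebra $\CK_0$ is now finite over the polynomial ring $S$ on the duals
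of $A^1\otimes v^2$ and $A^2\otimes v$. The symmetric powers of $A^1$ are
irreducible, so $S^U=\C[f,f']$, where $f$ is a highest weight vector in the
first space of generators and $f'$ spans the second. The weights of $f$ and
$f'$ are linearly independent, and $df'=0$. By the finiteness theorem for
$U$-invariants \cite{Grosshans},
$$
M=(\CK_0\otimes F)^U
$$
is a finitely generated $\C[f,f']$-module. For each weight $\chi$, the
$R$-dual of the finite complex $M_\chi\otimes R$ calculates the
multiplicity space of the corresponding irreducible $G$-module. Its
homology is finitely generated over $R$, so its character $h_\chi(u,t)$ has
denominator $\prod_{j\le k}(1-(ut)^{2j})$.

The weights of $M$ lie in finitely many cosets of the lattice spanned by
the weights of $f$ and $f'$. Label those in one coset by $(r,r')\in\Z^2$.
They are bounded below. Since $M$ is finitely presented, there is an $r_0$
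such that $f:M_{r,r'}\to M_{r+1,r'}$ is bijective for $r\ge r_0$, and
$f':M_{r,r'}\to M_{r,r'+1}$ is bijective for $r'\ge r_0$. As $df'=0$, we
obtain $h_{r,r'+1}=u^2t\,h_{r,r'}$ for $r'\ge r_0$.

Fix one of the finitely many $r'\le r_0$, and identify $M_{r_0+\rho,r'}$
with $M_{r_0,r'}$ by means of $f^\rho$. By the Leibniz rule, the
differential becomes $d+\rho f^{-1}(df)$. Regard $\rho$ as an
indeterminate. The cokernel of the transpose of this matrix is a finitely
generated graded $R[\rho]$-module. By generic freeness, all but finitely
many of its specializations have the same character. The character of the
homology of a complex is determined by those of the complex and of the
cokernel of its differential. Hence $h_{r+1,r'}=(ut)^2h_{r,r'}$ for large
$r$.

It remains to multiply $h_{r,r'}$ by the character of the corresponding
irreducible $G$-module and sum. The sum over $r'$ contributes the
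denominator $1-u^2\alpha\beta t$. By Weyl's character formula, the sum over
$r$ contributes $\prod_\gamma(1-\gamma(ut)^2)$, where $\gamma$ runs over
the $2g$ weights of $A^1$. On the Hodge torus, $g$ of these become $\alpha$
and $g$ become $\beta$.
\end{proof}

\section{Configuration spaces in higher dimensions}

In this section, $W=0$ and $P=P_\emptyset$. The algebra $\CK(A)$ is then
generated by the spaces $\sx^j$ and $\sy^j$ dual to $A^j\otimes v$ and
$A^j\otimes v^2$, which have degrees $j$ and $j+1$. The differential
vanishes on $\sx$, and $d:\sy\to\Sym^2\sx$ is dual to the product of $A$.

We will use the following remark several times. Suppose that a linear
function of the exponents is bounded above on the monomials of a rational
series. Then the part of the series on which it is maximal is rational, as
one sees by taking leading parts in the defining equation.

\subsection{Nagata's ring}
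We recall a construction of Nagata \cite{Nagata}, in the nine-point form
studied by Steinberg \cite{Steinberg}; see also Mukai \cite{Mukai}. Choose
a Weierstrass cubic over $\Q$ with nine rational points which are linearly
independent in its group law. Such cubics exist, by N\'eron \cite{Neron}.
Represent the points by vectors $P_1,\dots,P_9\in\Z^3$, and let
$$
\Xi=\Bigl\{\xi\in\C^9 \Bigm| \sum_e\xi_eP_e=0\Bigr\} .
$$
Let $\CN$ be the ring of polynomials in $x_1,\dots,x_9,y_1,\dots,y_9$ which
are invariant under the substitutions $y_e\mapsto y_e+\xi_ex_e$, for
$\xi\in\Xi$.

\begin{lemma} \label{theta}
The Hilbert series of $\CN$, bigraded by the degrees in $x$ and in $y$, is
not rational.
\end{lemma}
\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at the nine points, with line class $H$
and exceptional curves $E_e$. Let $C\sim-K_S$ be the strict transform of
the cubic.

An invariant of degree $b$ in $y$ and of degree $b-m_e$ in $(x_e,y_e)$ has
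the form $\prod x_e^{b-m_e}\cdot F(\sum P_ey_e/x_e)$, where $F$ is a
ternary form of degree $b$. This expression is a polynomial exactly when
$F$ has multiplicity at least $m_e$ at $P_e$ for all $e$. Thus $\CN$ is the
sum of the spaces $H^0(S,D)$, over the classes $D=bH-\sum m_eE_e$. The
degree in $x$ of this summand is $5b+C\cdot D$.

The curve $C$ is nef, so $C\cdot D\ge0$ if $D$ is effective. If the Hilbert
series were rational, so would be its part with $C\cdot D=0$, and then its
part with $C\cdot D=1$. We calculate the latter.

By the choice of the points, $\operatorname{Pic}S\to\operatorname{Pic}C$ is
injective. Hence $C$ is the only irreducible curve orthogonal to $C$. An
effective divisor with $C\cdot D=1$ is therefore of the form $\Gamma'+j'C$,
with $\Gamma'$ irreducible and $j'\ge0$. By adjunction, it has $D^2\ge-1$.

Every class with $C\cdot D=1$ is uniquely of the form $\Gamma+jC$, with
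$\Gamma^2=-1$ and $j\in\Z$. We have just seen that $h^0(D)=0$ if $j<0$.
Restriction to $C$ gives $h^0(D)\le h^0(D-C)+1$, while Riemann--Roch gives
$h^0(D)\ge j+1$. Hence $h^0(D)=j+1$ for $j\ge0$, and
$$
\sum_{C\cdot D=1} h^0(D)\,z^{H\cdot D} = (1-z^3)^{-2}\sum_b c(b)z^b ,
$$
where $c(b)$ is the number of $m\in\Z^9$ with $\sum m_e=3b-1$ and $\sum
m_e^2=b^2+1$.

Let $\Z/8$ permute the first eight coordinates cyclically. Modulo $2$, only
the fixed solutions $m=(a,\dots,a,a-h)$ count. For these, the equations
become $3b=4(h^2-1)$ and $9a=(4h+5)(h-1)$. They have an integral solution
exactly when $h=3l+1$ with $l\in\Z$. Thus
$$
\sum_b c(b)z^b \equiv \sum_{l\in\Z} z^{4l(3l+2)} \pmod 2 .
$$
This series has infinitely many terms and unbounded gaps, so is not
rational modulo $2$. It follows that $\sum c(b)z^b$ is not rational.
\end{proof}

The next lemma allows us to add a unit to an algebra.

\begin{lemma} \label{unit}
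Let $A$ be concentrated in positive degrees, and let $A'=A\times A''$,
where $A''\ne0$ has zero product and lies in a single positive degree. If
$P(A)$ is irrational, so is at least one of $P(\C\oplus A)$ and $P(\C\oplus
A')$.
\end{lemma}
\begin{proof}
By Lemma \ref{cancel}, $\CK(\C\oplus A)$ is quasi-isomorphic to
$\CK(A)[x_0]/(x_0^2)$, with differential $d+x_0\delta$. Here $\delta$ is a
derivation which maps $\sy$ isomorphically to $\sx$ and kills $\sx$. Let
$H$ be the cohomology of $\CK(A)$, and let $Z$ and $I$ be the characters of
$H(H,\delta)$ and $\delta H$. Then
$$
P(A)=Z+(1-ut)I , \qquad P(\C\oplus A)=(Z+I)+t(Z-utI) ,
$$
so that
$$
(1-ut)P(\C\oplus A)=(1-ut^2)P(A)+t(1-u)Z .
$$
Replacing $A$ by $A'$ multiplies $P(A)$ by the rational function
$P(A'')\ne1$. It does not change $Z$, by the K\"unneth formula and the
Poincar\'e lemma. Now subtract the two equations.
\end{proof}

\begin{theorem} \label{irrational}
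The generating function $P(X)$ of the mixed Hodge numbers of the unordered
configuration spaces $\FF(X,n)/\SS_n$ is irrational
\begin{enumerate}
\item for some reducible non-complete variety of dimension $2$, and for
some reducible projective variety of dimension $2$;
\item for some smooth connected projective variety of dimension $7$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (1)]
Take nine disjoint annuli $K_e$, each triangulated as a closed strip of
triangles, and call their interior edges \emph{rungs}. Join the annuli by a
tree. Attach three discs along edge loops which avoid the rungs, the $j$th
loop having homology class $\sum_eP_{e,j}[K_e]$. Triangulating the discs,
we obtain a simplicial complex $K$ with $H^1(K)=\Xi\subset\bigoplus
H^1(K_e)$ and $H^2(K)=0$.

Form the union of the coordinate subspaces of a projective space indexed by
the simplices of $K$. Blow up a general point of each of its planes, and a
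general point of each of its coordinate lines other than the rungs. Let $X$
be the resulting variety, and $X_\sigma$ the strict transform of the
subspace indexed by $\sigma$.

Use the Mayer--Vietoris spectral sequence of the diagram
$\sigma\mapsto X_\sigma$. Its zeroth row gives $H^\bull(K)$. Its fourth row
gives one class in $H^4(X)$ for each triangle. Its second row is the
complex
$$
\bigoplus_\sigma H^2(X_\sigma) \oplus \bigoplus_\tau H^2(X_\tau)
\longrightarrow \bigoplus_{\tau\subset\sigma} H^2(X_\tau) ,
$$
where $\sigma$ runs over triangles and $\tau$ over edges. The other rows
vanish. Thus $H^1(X)=\Xi$ has type $(0,0)$ and $H^4(X)$ has type $(2,2)$.
The groups $H^2(X)$ and $H^3(X)$ are the kernel and cokernel of the above
map, and have type $(1,1)$. In particular, $H^1\cdot H^3=0$.

The exceptional classes cancel all summands on the right for which $\tau$
is not a rung. For each annulus, what remains is the cochain complex of a
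circle. Hence $H^3(X)=\bigoplus_eH^3(X_e)\cong\C^9$, where $X_e$ is the
part of $X$ lying over $K_e$. Also, a class $x\in H^2(X)$ has the same
degree $x_e$ on all rungs of $K_e$, and these nine degrees may be chosen
arbitrarily.

Cut $X_e$ along a rung $\ell$. The result has no odd cohomology, so the
connecting map $H^\bull(\ell)\to H^{\bull+1}(X_e)$ maps onto
$H^1(X_e)\oplus H^3(X_e)$. This map is $H^\bull(X_e)$-linear. It follows
that the product $H^1\otimes H^2\to H^3$ is $\xi\otimes
x\mapsto(\xi_ex_e)_e$.

Let $A=\widetilde H^\bull(X)$, which is the compactly supported cohomology
of $X$ minus a point. The generators $\sx^3$ and $\sx^4$ do not appear in
the differential of $\CK(A)$. Discarding them divides $P(A)$ by a rational
function.

The differentials of the generators $\sy^4$ are quadrics $Q_\sigma$ in
$\sx^2$. Let $g_\sigma$ be the coordinate given by the exceptional curve
over the general point of the plane $\sigma$. Up to a scalar, $Q_\sigma$ is
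$g_\sigma^2$ plus a quadric involving none of the coordinates
$g_{\sigma'}$. Hence the $Q_\sigma$ form a regular sequence, and
$\Sym(\sx^2)/(Q_\sigma)$ is a free graded $\C[x_1,\dots,x_9]$-module, with
rational Hilbert series. By Lemma \ref{cancel}, we may divide by the ideal
$(\sy^4,Q_\sigma)$.

Give a monomial of multidegree $u^i\alpha^p\beta^qt^n$ the \emph{excess}
$i-2n$. The generators $\sx^2$ and $\sy^3$ have excess $0$, all the other
remaining generators have negative excess, and $d$ lowers the excess. The
cohomology of excess $0$ is therefore the kernel of
$$
d=\sum_e\xi_ex_e\frac{\p}{\p y_e}
\quad\text{on}\quad \Sym(\sx^2)/(Q_\sigma)\otimes\C[y_1,\dots,y_9] ,
$$
where $\xi_e\in\sx^1$ is the $e$th coordinate function on $\Xi$. By
freeness, the character of this kernel is a non-zero rational function
times the Hilbert series of $\CN$. The variables $x_e$ and $y_e$ have
multidegrees $u^2\alpha\beta t$ and $u^4\alpha\beta t^2$, which are
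multiplicatively independent. By Lemma \ref{theta}, $P(A)$ is irrational.

This proves the first assertion, by Corollary \ref{degenerate}. By Lemma
\ref{unit}, the second holds either for $X$, or for $X$ with a copy of
$\PP^1$ attached at a point.
\end{proof}

\begin{proof}[Proof of (2)]
Let $E$ be an elliptic curve, and let $B$ be the cokernel of the
homomorphism $E^3\to E^9$ with matrix $(P_{e,j})$. Then $H^1(B,\CO)=\Xi$.
Let $B_e\subset B$ be the image of the $e$th factor; restriction to $B_e$
is the map $\xi\mapsto\xi_e$. Any seven of the $P_e$ span $\C^3$, so the
$B_e$ are distinct elliptic curves. The quotient $B/B_e$ is isomorphic to
$E^5$. Let $\Theta_e$ be the pullback to $B$ of a line bundle giving a
principal polarization of this quotient.

On $Y=B\times\PP^1$, let $\CL_e=\Theta_e\boxtimes\CO(2)$. The bundles
$\CL_e^2$ are globally generated, so general sections define smooth
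divisors meeting transversally. The fibred product $X$ of the nine
associated double covers of $Y$ is smooth and projective, and
$$
H^\bull(X,\CO)=\bigoplus_{I\subset\{1,\dots,9\}}
H^\bull\Bigl(Y,\bigotimes_{e\in I}\CL_e^{-1}\Bigr) .
$$
The term $I=\emptyset$ is $\Lambda^\bull\Xi$. If $|I|\ge2$, then
$\bigotimes\CL_e$ is ample, and the term lies in degree $7$ by Kodaira
vanishing. By the Leray spectral sequence, the term $I=\{e\}$ is the
$\Lambda^\bull\Xi$-module $H^\bull(B_e,\CO)$, shifted into degrees $6$ and
$7$.

Thus $X$ is connected. In $A=H^{>0}(X,\CO)$, the only products landing in
degree $7$ are again $\xi\otimes x\mapsto(\xi_ex_e)_e$, where $x_e$ is now
the component of $x\in A^6$ in the term $I=\{e\}$.

Discard the generators $\sx^7$ of $\CK(A)$, and define the excess to be
$5i-4q-6n$. The generators $\sx^j$ and $\sy^j$ have excess $j-6$ and $j-7$,
and $d$ lowers the excess. The cohomology of excess $0$ is therefore the
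tensor product of $\CN$ with a polynomial ring. The multidegrees of $x_e$
and $y_e$ are $u^6\beta^6t$ and $u^8\beta^7t^2$, so $P(A)$ is irrational.

Let $X'$ be obtained in the same way with a tenth, very ample, line bundle.
This adds only classes of degree $7$ to $A$. The series $P(X)$ and $P(X')$
at $\alpha=0$ are those of the algebras $H^\bull(X,\CO)$ and
$H^\bull(X',\CO)$. By Lemma \ref{unit}, one of them is irrational.
\end{proof}

\section{A local model for the complex of an elliptic curve}

Let $A=\Lambda(\varepsilon,\varepsilon')$ be the cohomology of an elliptic
curve, where $\varepsilon$ and $\varepsilon'$ have multidegrees $u\alpha$
and $u\beta$. We call $p-q$ the \emph{height} of a vector of Hodge type
$(p,q)$. In this section, we calculate the cohomology of $\CK(A)$ in arity
$k$ and height greater than $k$.

\subsection{Localization}
The algebra $\CB=\CK(\Lambda(\varepsilon))$ is freely generated by the
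coefficients of an odd element $\bc$ and an even element $\bx$ of
$\CB\hat\otimes L$. Its differential is given by
\begin{equation} \label{MC}
d\bc=-\bc^2 , \qquad d\bx=-[\bc,\bx] .
\end{equation}
We say that such an element has multidegree $\omega$ if the coefficient of
each homogeneous basis vector $l\in L$ has multidegree $\omega$ times that
of $l$. Thus $\bc$ and $\bx$ have multidegrees $u^{-1}$ and $\alpha$.

Let $\Omega\CB$ be the algebra of differential forms on $\CB$. We write
$\delta'$ for the de Rham operator, give it multidegree $u\beta$, and
extend $d$ so as to anticommute with it. Then
$$
\CK(A)=(\Omega\CB,d) .
$$
Indeed, if $\gamma$ is the universal Maurer--Cartan element of
$\Lambda(\varepsilon)\otimes L$, then $\gamma+\varepsilon'\delta'\gamma$ is
that of $A\otimes L$.

Let $a$ be the coefficient of $v^2$ in $\bx$. It is an even generator.

\begin{lemma} \label{localize}
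The map $\CK(A)\to\CK(A)[a^{-1}]$ is bijective in arity $k$ and height
greater than $k$.
\end{lemma}
\begin{proof}
The only generators of positive height are the coefficients of $\bx$, which
have height $1$. Apart from $a$ and the odd coefficient of $v$, they have
positive arity. Hence a monomial of arity $k$ with a negative power of $a$
has height at most $k$.
\end{proof}

\subsection{The model}
After inverting $a$, we can write $\bx$ as a curvature, as in the Weil
algebra. Choose a homogeneous $\GL(W)$-invariant complement $N$ to $\p L'$
in $L'$. By Lemma \ref{Lazard},
\begin{equation} \label{slice}
L'=N\oplus\p N\oplus\p^2L' , \qquad \ch(N)=(1+ut)\ch(L') .
\end{equation}
Let $\CB'$ be freely generated by an even element $e$, an odd element
$\theta$, and the coefficients of elements
$$
\bz=bv+\bn \quad\text{(odd)} , \qquad
\delta\bz=(\delta b)v+\delta\bn \quad\text{(even)} ,
$$
with $b$ inverted. Here $\bn$ and $\delta\bn$ take values in $N$. Extend
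$\delta$ to an odd derivation of square zero which kills $e$ and $\theta$,
and let
$$
d=e\delta-e^2\frac{\p}{\p\theta} .
$$
Give $\bz$ and $\delta$ multidegree $\alpha^{1/2}$, and give $e$ and
$\theta$ multidegrees $u^{-1}\alpha^{-1/2}$ and $u^{-1}\alpha^{-1}$. In
particular, $b$ is even, of multidegree $ut\alpha^{1/2}$. The parity of a
vector of $\CB'$ is that of $i+2p$. It is the usual one when $p$ is an
integer.

Set
\begin{equation} \label{curvature}
\bx=\delta\bz+\bz^2 , \qquad \bc=e\bz+\theta\bx .
\end{equation}
The Bianchi identity $\delta\bx=-[\bz,\bx]$ gives $d\bx=-[\bc,\bx]$, and
$$
d\bc=e^2\delta\bz-e^2\bx+e\theta[\bz,\bx]
=-e^2\bz^2+e\theta[\bz,\bx]=-\bc^2 .
$$
Thus \eqref{MC} holds, and \eqref{curvature} defines a map of dg algebras
$\CB\to\CB'$. It preserves multidegrees, and sends $a$ to $b^2$.

\begin{proposition} \label{model}
The induced map $\Omega\CB[a^{\pm1/2}]\to\Omega\CB'$, with $a^{1/2}\mapsto
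b$, is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filter each side by the powers of the ideal generated by all the generators
other than $b^{\pm1}$. Both sides are finite-dimensional in each arity and
multidegree. Indeed, the arity and the exponent of $\beta$ bound the number
of factors other than $b^{\pm1}$ and $x_0$, respectively $e$. The exponents
of $\alpha$ and $t$ then bound the rest. It therefore suffices to consider
the associated graded map.

This is the symmetric algebra, over $\C[b^{\pm1}]$, of the linear part of
\eqref{curvature} and of its image under $\delta'$. In arity $0$ it is an
isomorphism, since the coefficients of $v$ and $v^2$ are $\delta b$ and
$b^2$ in $\bx$, and $eb+\theta\delta b$ and $\theta b^2$ in $\bc$.

In positive arity, the linear part of the differential vanishes on $\CB'$.
On $\CB$, it is dual to $b^2\p^2:L'\to L'$. The component of $\bc$ in $L'$
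has no linear term, while that of $\bx$ has linear term $\delta\bn+b\p\bn$.
Since $\p^2$ is injective, \eqref{slice} shows that the linear map is a
quasi-isomorphism. The same holds after applying $\delta'$, and on passing
to symmetric algebras.
\end{proof}

\subsection{The cohomology of the model}
Let $\Phi=\Exp(p_1/x)\Psi$ and $\Phi_\pm=\Exp(p_1/x)\Psi_\pm$, where $\Psi$
is the series \eqref{Psi}. From now on, we set $x=ut$ and $y=u\beta$.

\begin{proposition} \label{character}
In arity $k$ and height greater than $k$, the character of the cohomology
of $\CK(A)$ agrees with
$$
\frac{(1-u\alpha)(1-u\beta)}{1-\beta/\alpha} \sum_{p\in\Z}
\alpha^px^{2p+1} \bigl( u^{k-1}\Phi_+ + u^{k-2}\Phi_- \bigr) .
$$
\end{proposition}
\begin{proof}
By Lemma \ref{localize} and Proposition \ref{model}, we may work with the
part of $\Omega\CB'$ in which the exponent of $\alpha$ is an integer.

Let $\CF$ be the subalgebra generated by $b^{-1}$ and the coefficients of
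$\bz$, $\delta\bz$, $\delta'\bz$ and $\delta'\delta\bz$. Extend $\delta$ to
$\CF$ so as to anticommute with $\delta'$. The group $\GL(2)$ acts on $\CF$
through its action on the plane spanned by $\delta$ and $\delta'$. (For
this symmetry of iterated differential forms, see Kochan--\v Severa
\cite{KS}.) Its raising operator $\iota$ is the derivation which sends
$\delta'\bz$ to $\delta\bz$ and kills the other generators. With
$e'=\delta'e$ and $\theta'=\delta'\theta$, we have
$$
\Omega\CB'=\CF[e,\theta,e',\theta'] , \qquad
d=e\delta-e^2\frac{\p}{\p\theta}-e'\iota+2ee'\frac{\p}{\p\theta'} .
$$
By Lemma \ref{cancel}, we may set $\theta=e^2=0$.

The differential preserves the decomposition $\CF=\bigoplus_{r\in\Z}\CF_r$
by degree of homogeneity in $\bz$. In a monomial of arity $k$, the number
of symbols $\delta$ exceeds the number of symbols $\delta'$ by at most
$k+1$. Thus $\CF_0$ has height at most $(k+1)/2$. Since $e$, $e'$ and
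$\theta'$ have negative height, the summand $r=0$ does not contribute in
our range.

Let $h$ and $h'$ be the derivations of $\CF$ which act on the generators by
contracting the symbols $\delta$ and $\delta'$. On $\CF_r$, we have
$[h,\delta]=[h',\delta']=r$, and the other anticommutators of these four
operators vanish. For $r\ne0$, they therefore generate a Clifford algebra,
and
$$
\CF_r\cong\Lambda(\delta,\delta')\otimes(\CF_r\cap\ker h\cap\ker h') ,
$$
compatibly with $\GL(2)$, $\delta$ and $\delta'$. On the other hand, if
$\CG=\CF/(\delta b,\delta'b)$, then $\CF_r$ has the same character as
$\Lambda(b^{-1}\delta b,b^{-1}\delta'b)\otimes\CG_r$ for every $r$. Hence
the second factor above is isomorphic to $\CG_r$ as a graded
$\GL(2)$-module. In our range, we may thus replace $\CF$ by
$\Lambda(\delta,\delta')\otimes\CG$.

Consider the two-step filtration given by the odd element $e'$. Each step
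has differential $e\delta$, and cohomology
$$
\bigl(\delta\CF\oplus e(\CF/\delta\CF)\bigr)[\theta']
=(\C\delta\oplus\C e)\otimes\Lambda(\delta')\otimes\C[\theta']\otimes\CG .
$$
Multiplication by $e$ is zero on this cohomology. The connecting map is
therefore $-\iota$, which acts on the factor $\CG$ alone. The cohomology of
our complex is thus
$$
(\C\delta\oplus\C e)\otimes\Lambda(\delta')\otimes\C[\theta']\otimes
\bigl(\ker\iota|_\CG\oplus e'\coker\iota|_\CG\bigr) .
$$
The first three factors have character
\begin{equation} \label{three}
u^{-1}\alpha^{-1/2}\,\frac{(1-u\alpha)(1-u\beta)}{1-\beta/\alpha} .
\end{equation}

Let $w$ record the weight for $\SL(2)$, so that $\delta$ and $\delta'$ have
weights $w$ and $w^{-1}$. The algebra $\CG$ is freely generated by
$b^{\pm1}$, by $b^{-1}\delta'\delta b$, and by $\Lambda(\delta,\delta')$
applied to the coefficients of $\bn$. By \eqref{slice} and Lemma
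\ref{Lazard}, its character is
$$
\frac{\sum_{r\in\Z}(x\alpha^{1/2})^r}{1-y\alpha^{1/2}} \,
\Exp\biggl( \alpha^{1/2}(1+x)(1-w\alpha^{1/2})(1-y/w)
\Log\Bigl(1+\frac{up_1}{1+x}\Bigr) \biggr) .
$$
Because of the sum over $r$, we may replace $\alpha^{1/2}$ by $x^{-1}$ in
every other factor. After this substitution, the lowering operator of
$\SL(2)$ has multidegree $xy/w^2$, and $e'$ has multidegree $xy/u$. In
arity $k$, we obtain
$$
(1-xy/w^2)\ch(\CG)=u^k\,\Phi\sum_{r\in\Z}(x\alpha^{1/2})^r .
$$

For an irreducible $\SL(2)$-module, multiplication of the character by
$1-xy/w^2$ leaves two terms. One is the highest weight vector, which has a
non-negative power of $w$. The other is $-xy/w^2$ times the lowest weight
vector, which has a negative power of $w$. Hence
$\ker\iota\oplus e'\coker\iota$ has character
$$
u^k(\Phi_++u^{-1}\Phi_-)\sum_{r\in\Z}(x\alpha^{1/2})^r .
$$
Multiply by \eqref{three}, with $\alpha^{-1/2}$ replaced by $x$, and retain
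the terms $r=2p$.
\end{proof}

There is a simpler variant in which the line $\C$ in $\C\oplus W$ is odd,
so that $v$ is even; the multidegrees are unchanged. This replaces the
$\SS_n$-invariants in the definition of $P_\lambda$ by the sign-isotypic
parts.

\begin{proposition} \label{sign}
Suppose that $v$ is even. In arity $k$ and height greater than $k$, the
character of the cohomology of $\CK(A)$ agrees with
$$
\frac{(1-u\alpha)(1-u\beta)}{1-\beta/\alpha}\,u^{k-1}\,\Phi'(x,y,\alpha)
$$
for a series $\Phi'$ in which the exponent of $\alpha$ is bounded above
once the arity and the exponents of $x$ and $y$ are fixed.
\end{proposition}
\begin{proof}
Now $L=\C v\ltimes L'$, and $\p$ is again injective on $L'$, with
complement $N$ to its image. Let $a$ be the coefficient of $v$ in $\bx$;
Lemma \ref{localize} still holds. Let $\CB'$ be freely generated by
$a^{\pm1}$, an odd element $\theta$ of multidegree $(u\alpha)^{-1}$, and
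the coefficients of an even element $\bn$ with values in $N$, of
multidegree $\alpha$. Give it the zero differential.

The elements $\bx=av+\bn$ and $\bc=\theta\bx$ satisfy \eqref{MC}. The proof
of Proposition \ref{model}, with $L'=N\oplus\p L'$ in place of
\eqref{slice}, shows that $\Omega\CB[a^{-1}]\to\Omega\CB'$ is a
quasi-isomorphism. The generators $\theta$, $a^{-1}\delta'a$ and
$\delta'\theta$ contribute
$$
-(u\alpha)^{-1}(1-u\alpha)(1-u\beta)/(1-\beta/\alpha) .
$$
The remaining ones are $a^{\pm1}$ and the coefficients of $\bn$ and
$\delta'\bn$. A monomial of arity $k$ in these has multidegree $u^k$ times
a monomial in $x$, $y$ and $\alpha$. Since $a$ has multidegree $x\alpha$,
the stated bound holds.
\end{proof}

\section{The $\SS_n$-equivariant mixed Hodge numbers of $\CM_{1,n}$}

The fibre of $\pi:\CM_{1,n}\to\CM_{1,1}$ over an elliptic curve $E$ is
$\FF(E,n)/E$. The sum of the points defines a map $\FF(E,n)\to
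E\times\FF(E,n)/E$, which is the quotient by the group of $n$-torsion
translations. These act trivially on cohomology, so there is an
$\SS_n$-equivariant isomorphism
\begin{equation} \label{torsor}
H^\bull_c(\FF(E,n))\cong H^\bull(E)\otimes H^\bull_c(\FF(E,n)/E) .
\end{equation}

The translation-invariant forms are an $\SL(2,\Z)$-equivariant model for
$E$ with zero differential. By Theorem \ref{known}, the relative spectral
sequence degenerates at its second page, and the monodromy extends to an
algebraic representation of $\GL(2)$. Thus the local systems $R^i\pi_!\Q$
are semisimple, and there are $\SS_n$-modules $M^i_{m,j}(n)$ such that
$$
\gr^WR^i\pi_!\Q\cong\bigoplus_{m,j\ge0}M^i_{m,j}(n)\otimes\HH_m\LL^j .
$$
We can now prove the main result, together with a companion statement for
partitions with a long first column.

\begin{theorem} \label{main}
Let $\mu=(\mu_1,\lambda)$ be a partition of $n\ge1$, with $\mu_1'$ parts.
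\begin{enumerate}
\item If $m\ge n-\mu_1$, the multiplicity of $V_\mu$ in $M^i_{m,j}(n)$ is
$(-1)^i$ times the coefficient of $s_\lambda\,x^{\mu_1-2m-2j-1}y^j$ in
$$
\begin{cases} \Psi_+ , & i=n+j-1 , \\ \Psi_- , & i=n+j-2 , \\
0 , & \text{otherwise.} \end{cases}
$$
\item If $m\ge n-\mu_1'$, then $V_\mu$ occurs in $M^i_{m,j}(n)$ only for
$i=n+j-1$. Its multiplicity is therefore given by Getzler's formula.
\end{enumerate}
\end{theorem}
\begin{proof}
The character of $\HH_m\LL^j$, multiplied by $1-\beta/\alpha$, is
$\alpha^{m+j}\beta^j-\alpha^{j-1}\beta^{m+j+1}$. The second term has
negative height. By \eqref{torsor}, the multiplicity of $\HH_m\LL^j$ is
therefore the coefficient of $\alpha^{m+j}\beta^j$ in
$$
\frac{1-\beta/\alpha}{(1-u\alpha)(1-u\beta)}\,\bigl(\ch\CH(E)-1\bigr) .
$$
Expand the first factor in powers of $\alpha^{-1}$ and $\beta$. All of its
terms have height at most $-1$. Thus only the part of $\CH(E)$ of height
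greater than $m$ is involved. If the arity $k$ is at most $m$, Propositions
\ref{character} and \ref{sign} apply to this part.

For (1), it follows that the coefficient in arity $k\le m$ is that of
$\beta^j$ in
$$
x^{2m+2j+1}\bigl(u^{k-1}\Phi_++u^{k-2}\Phi_-\bigr) .
$$
By \eqref{JT}, we pass to irreducible representations on multiplying by
$\Exp(-p_1/t)$. Since $p_1/t=up_1/x$, this replaces $\Phi_\pm$ by
$\Psi_\pm$. It remains to take the coefficient of $s_\lambda
t^{\mu_1}\beta^j$, with $k=|\lambda|=n-\mu_1$. As $x=ut$ and $y=u\beta$,
the two terms carry the powers $u^{n+j-1}$ and $u^{n+j-2}$.

For (2), take $k=n-\mu_1'$. The restriction of $V_\mu$ to $\SS_{n-k}$
contains the sign representation. By Proposition \ref{sign}, the
coefficient of $t^{n-k}\alpha^{m+j}\beta^j$ in arity $k$ involves only the
power $u^{n+j-1}$.
\end{proof}

The following table gives the coefficient of $s_\lambda$ in
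$(1-y/x)\Psi_\pm$ for $|\lambda|\le2$. In it, we use the abbreviations
$$
c_+=\frac{x+y-1}{x} , \quad c_-=xy^2-xy-y^2 , \quad
\phi=\frac{y}{x^3}-\frac{1-x^3}{x(1-x^4)} , \quad
\phi'=\frac{1-x}{1-x^4} .
$$
$$
\begin{array}{|c|l|l|} \hline
\lambda & (1-y/x)\Psi_+ & (1-y/x)\Psi_- \\ \hline
\emptyset & 1 & -xy \\[3pt]
1 & (y-1)/x^2 & y^2(x-1)/x \\[3pt]
2 & c_+\phi & c_-\phi \\[3pt]
1^2 & c_+\phi'+(1-y)/x^4 & c_-\phi'+y^3(1-x)/x^2 \\[3pt] \hline
\end{array}
$$

\begin{remark}
The hypothesis in (1) cannot in general be weakened to $m\ge n-\mu_1-1$.
For $\mu=(1,1)$, $m=0$ and $j=1$, the formula would make $\SS_2$ act by a
sign on a class in $H^2_c(\FF(E,2)/E)$, on which it acts trivially.
\end{remark}

\subsection{Integration over $\CM_{1,1}$}
Let $\SSS_{m+2}$ be the Hodge structure attached to the cusp forms of level
$1$ and weight $m+2$. By Eichler--Shimura theory (see \cite[\S5]{G}), the
only non-zero groups $H^\bull_c(\CM_{1,1},\HH_m)$ are $H^2_c=\LL$ for
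$m=0$, and $H^1_c$, of class $\SSS_{m+2}+1$, for even $m>0$. These lie in
two adjacent degrees, so the Leray spectral sequence of $\pi$ degenerates
(compare \cite{Gorinov,PT}). In the Grothendieck group of mixed Hodge
structures with an action of $\SS_n$, we obtain
\begin{equation} \label{Leray}
[H^i_c(\CM_{1,n})]=\sum_jM^{i-2}_{0,j}(n)\,\LL^{j+1}
+\sum_j\sum_{m>0\text{ even}}M^{i-1}_{m,j}(n)\,(\SSS_{m+2}+1)\,\LL^j .
\end{equation}

\begin{corollary}
Suppose that $\SSS_{m+2}\ne0$ and $m\ge n-\mu_1$. Then
$V_\mu\otimes\SSS_{m+2}\LL^j$ occurs in $H^i_c(\CM_{1,n})$ only for $i=n+j$
and $i=n+j-1$. Its multiplicities are the absolute values of the
coefficients of $s_\lambda\,x^{\mu_1-2m-2j-1}y^j$ in $\Psi_+$ and $\Psi_-$
respectively. If $\mu_1\ge n-10$, this accounts for all of the non-Tate
cohomology of type $V_\mu$.
\end{corollary}

For example, by the table, the coefficient of $s_2\,x^0y$ is $-1$ in
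$\Psi_+$ and $1$ in $\Psi_-$. Hence, if $n=2m+5$ and $\SSS_{m+2}\ne0$, then
$V_{(n-2,2)}\otimes\SSS_{m+2}\LL$ occurs once in $H^n_c(\CM_{1,n})$ and
once in $H^{n+1}_c(\CM_{1,n})$. The two copies cancel in the Serre
characteristic.

Our last statement holds without restriction on the weights.

\begin{corollary} \label{rational}
For every partition $\lambda$, the series
$$
\sum_{n\ge\max(\lambda_1,1)} t^n \ch\Hom_{\SS_{n+|\lambda|}}\bigl(
V_{(n,\lambda)},H^\bull_c(\CM_{1,n+|\lambda|})\bigr)
$$
is a rational function of $u$, $\alpha$, $\beta$ and $t$.
\end{corollary}
\begin{proof}
By \eqref{JT}, it suffices to treat the analogues of the series
$P_\lambda$. By Theorem \ref{curves} and \eqref{torsor}, the series for the
fibre of $\pi$ is the product of three factors: the inverse of a polynomial
in $u$, $t$ and $\LL=\alpha\beta$; a finite combination of the $\HH_m$,
with coefficients in $\Z[u,t,\LL]$; and
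$$
\frac{1}{(1-\alpha x^2)(1-\beta x^2)}=\sum_{m=0}^\infty\HH_mx^{2m} .
$$
By the Clebsch--Gordan formula, the product of the last two is a finite
combination of tails of this sum, with coefficients in
$\Z[u^{\pm1},t^{\pm1},\LL]$.

By \eqref{Leray}, it remains to replace $\HH_m$ by the character of
$H^\bull_c(\CM_{1,1},\HH_m)$. The result is rational, because the
dimensions of the spaces of cusp forms have generating function
$z^{12}/((1-z^4)(1-z^6))$.
\end{proof}

\end{document}
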